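\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\par\vspace{1cm}\noindent\underline{#1}\par\vspace{0.25cm}\noindent}
\newcommand{\stmt}[2]{\par\medskip\noindent\underline{#1}\ {\em #2}\par\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf{n}}
\begin{document}

\noindent THE EXACT THICKNESS CROSSOVER TO UNIVERSAL BEHAVIOR\\
IN A MODEL OF LOW--TEMPERATURE GLASSES

\vspace{0.75cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\underline{Abstract}
We study the ground state of the Burin--Kagan model of two-level defects with random $1/R^3$ couplings, in a film of arbitrary thickness and without tunneling. We prove that at weak coupling the density of single particle excitations and the sizes of the many center excitations are given by a coagulation equation. The result holds to all orders in the product of the coupling and the logarithm of the thickness, and it is uniform from a monolayer to the bulk. It leads to a thickness test that does not involve the primary defect density.

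\sect{INTRODUCTION}%
Below about 1\,K, glasses of very different composition damp sound by nearly the same amount.$^{1}$ The standard tunneling model$^{2}$ accounts for the temperature dependence of such properties, but takes their magnitude from experiment. Yu and Leggett$^{3}$ suggested that the magnitude is set by the $1/R^3$ elastic interaction between defects.

Burin and Kagan$^{4}$ made this idea concrete. They start from primary defects with spectral density $P_0$ and coupling scale $U_0$. As the interaction range grows, low energy excitations bind into larger ones. A renormalization group treatment, related to that of Levitov,$^{5}$ predicts that $P_0$ is forgotten when $\chi\xi$ is large, where $\chi=\pi P_0U_0\ll1$ and $\xi$ is the logarithm of the range. The accompanying logarithmic depletion of the spectrum is the dipole gap of Baranovskii, Shklovskii and Efros.$^{6,7}$ Reichman, Neu and Silbey$^{8}$ observed that $\xi$ stays bounded in an atomically thin layer on a substrate. From the first order formula $P_1\approx P_0(1-2\chi\xi)$ they concluded that such a layer should not be universal.

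These arguments impose a few stability conditions, or treat the excitations as independent at each scale. Neither step is controlled when $\chi\xi$ is of order one. Stability conditions alone give only upper bounds on a density of states, and whether such bounds are saturated is a recognized difficulty.$^{9}$

In this paper we determine the weak coupling limit of the true ground state for every value of $\chi\xi$ and every thickness. The picture of merging excitations, and its description by a flow equation, are due to Burin and Kagan. Our contribution is a proof that such an equation is exact, together with the resulting crossover law and lower as well as upper bounds. We first state the results and analyze the limiting equation. We then derive it from the Hamiltonian, and end with a test on films.

\sect{THE MODEL AND THE RESULTS}%
The centers occupy the box $\Lambda=\{1,\dots,\ell\}^2\times\{1,\dots,a\}$, with $\ell\ge a$. As in Ref.~8, the substrate maintains the $1/R^3$ law, and the tunneling term is omitted in computing the density of states. With $s_i=2S_i^z=\pm1$,
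\begin{equation}
H(s)=-\frac12\sum_i\omega_is_i-\frac14\sum_{i<j}U_{ij}s_is_j,\qquad
U_{ij}=u_{ij}\sigma_{ij},\quad \sigma_{ij}=|i-j|^{-3}.
\end{equation}
All $u_{ij}$ and $\omega_i$ are independent. The $u_{ij}$ have a common symmetric, bounded distribution. We choose units with $|u_{ij}|\le1$ and put $U_0=\av{|u_{ij}|}>0$. The asymmetries have density $p(\omega)=\eps\rho(\eps\omega)$, where $\rho$ is any bounded probability density that is continuous at $0$, with $\rho(0)=1$. Thus $P_0=2\eps$ and $\chi=2\pi\eps U_0$.

Let $\Delta_x$ be the cost of reversing center $x$ alone in the ground state. Its probability density, averaged over $x$, is $P_1(\Delta)$. The cheapest excitation that reverses $x$, with all other centers free to follow, is the {\em droplet} of $x$. Let $N_x(R)$ be the number of its centers within distance $R$ of $x$.

The limit is described by Smoluchowski's coagulation equation,$^{10}$
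\begin{equation}\label{smol}
\dot c_n=\frac12\sum_{i+j=n}K(ij)c_ic_j-c_n\sum_{m\ge1}K(nm)c_m,\qquad c_n(0)=\delta_{n1},
\end{equation}
whose kernel is a function of the product of the two sizes,
\begin{equation}
K(j)=\av{|u_1+\dots+u_j|}/U_0 .
\end{equation}
Here $u_1,u_2,\dots$ are independent copies of $u_{ij}$. The solution is constructed in the next section.

\stmt{Theorem 1.}{Fix $n$, $\rho$ and the distribution of $u_{ij}$. As $\chi\to0$,
\begin{align}
\frac1{|\Lambda|}\sum_x\Pr(N_x(R)=n)&=n\,c_n\big(2\chi\ln\min\{a,R\}\big)+o(1),\label{main1}\\
\frac{P_1(\Delta)}{P_0}&=c_1\big(2\chi\ln\min\{a,(U_0/\Delta)^{1/3}\}\big)+o(1),\label{main2}
\end{align}
uniformly in $\ell\ge a\ge1$, $1\le R\le\infty$ and $0<\Delta\le U_0$.}

\stmt{Theorem 2.}{There are positive constants $C_*$ and $b_n$, depending only on the distribution of $u_{ij}$, such that for all $t\ge0$
\begin{equation}\label{bounds}
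1\le\frac{d}{dt}\,\frac1{c_1}\le C_*,\qquad
\frac{b_nt^{n-1}}{(1+t)^n}\le c_n(t)\le\frac2{2+t}.
\end{equation}
For small $t$, $1/c_1=1+t+K(2)t^2/4+O(t^3)$.}

With $t=2\chi\xi$, the first order term of (\ref{main2}) is the formula used in Ref.~8. Resumming pair conditions alone gives $1/(1+t)$, which is wrong at second order. For large $t$, each $U_0P_0c_n$ lies between two constant multiples of $1/\xi$, and these constants do not involve the primary spectrum.

For thin layers we can also dispense with the limit and with the randomness of the couplings.

\stmt{Theorem 3.}{Let the $U_{ij}$ be arbitrary fixed numbers, and let the $\omega_i$ be uniform on $(-W/2,W/2)$, so that $P_0=2/W$. Put $\eta_x=\sum_y|U_{xy}|/W$. The droplet of $x$ contains another center with probability at most $\eta_x$. For $0<\Delta<W(1-\eta_x)/2$, the density of $\Delta_x$ lies between $P_0(1-\eta_x)$ and $P_0$.}

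For random couplings $\av{\eta_x}=2\chi\xi$, with $\xi=\sum_y\sigma_{xy}/4\pi$. The first order expression is therefore a lower bound that survives all many center corrections.

\sect{THE COAGULATION EQUATION}%
The Khintchine and Cauchy--Schwarz inequalities give
\begin{equation}\label{K}
\sqrt{j/3}\le K(j)\le\kappa\sqrt j,\qquad \kappa=\av{u^2}^{1/2}/U_0 .
\end{equation}
For symmetric $Y$ one has $\av{|z+Y|}=\av{\max(|z|,|Y|)}$. Hence $K$ is nondecreasing, with $K(1)=1$. Also $K(n^2)>K(n)$ for $n\ge2$, because a sum of $n^2-n$ terms exceeds an independent sum of $n$ terms in modulus with positive probability.

To construct a solution on $[0,t_1]$, first forbid mergers whose total size exceeds a cutoff. The resulting finite system conserves $\sum nc_n=1$. The function $\Psi(z,t)=\sum c_n(e^{zn}-1-zn)$ satisfies, for $z>0$,
\[
\partial_t\Psi\le\frac\kappa2\Big(\sum\sqrt n\,c_n(e^{zn}-1)\Big)^2\le\frac\kappa2(\Psi+z)\,\partial_z\Psi .
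\]
Along $z=z_0e^{-\kappa t}$ it cannot increase while $\Psi\le z$. With $z_0=e^{-\kappa t_1}/2$ it starts below $z_0^2$, and so stays there up to $t_1$. This bound is independent of the cutoff. By the Arzel\`a--Ascoli theorem and a diagonal argument, we obtain a global nonnegative solution of (\ref{smol}). For every $t_1$ there is a $\lambda>0$ such that $f_n=nc_n$ obeys
\begin{equation}\label{exp}
\sum_nf_n(t)=1,\qquad \sum_nf_n(t)e^{\lambda n}\le\frac32\qquad(t\le t_1).
\end{equation}
The proof of Theorem 1 applies to any solution with this property, so there is only one.

We now prove Theorem 2. Since $K\ge1$, the sum $M_0=\sum c_n$ obeys $\dot M_0\le-M_0^2/2$. This gives the upper bound on $c_n$. The ratios $\phi_n=c_n/c_1$ obey
\[
\dot\phi_n=c_1\Big[\frac12\sum_{i+j=n}K(ij)\phi_i\phi_j-\phi_n\sum_m\big(K(nm)-K(m)\big)\phi_m\Big].
\]
Keeping only $m=n$ in the last sum shows, by induction on $n$, that each $\phi_n$ is bounded for all time.

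Let $Q=\sum\sqrt n\,c_n$, and let $Q_M$ be its part with $n>M$. From (\ref{K}) and $\sqrt m+\sqrt n-\sqrt{m+n}\ge\frac12\sqrt{\min(m,n)}$ we get $\dot Q\le-\sqrt M\,Q_M^2/7$. On the other hand $\dot c_1\ge-\kappa Qc_1$. Fix $M>(28\kappa)^2$. Then $Q/c_1$ decreases whenever $Q_M\ge Q/2$. At all other times $Q/c_1\le2\sum_{n\le M}\sqrt n\,\phi_n$. Hence $Q/c_1$ is bounded. Since $d(1/c_1)/dt=\sum K(m)\phi_m$, the first part of (\ref{bounds}) follows.

In particular $Q\le C/(1+t)$. Integrating $\dot c_n\ge\frac12c_1c_{n-1}-\kappa\sqrt n\,Qc_n$ from $t/2$ to $t$ gives the lower bound on $c_n$ by induction. Finally, $c_1=1-t+O(t^2)$ and $c_2=t/2+O(t^2)$, so $\sum_{m\ge3}mc_m=O(t^2)$. Therefore $d(1/c_1)/dt=1+K(2)t/2+O(t^2)$. \hfill$\Box$

\sect{TWO PINNED CENTERS}%
Until the section on thick samples we assume that $\eps\ln a$ is bounded. Counting sites in dyadic shells gives
\begin{equation}\label{sum}
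\sum_{R\le|y-x|\le R'}\sigma_{xy}\le C+C\ln\frac{\min(R',a)}{\min(R,a)},\qquad \eps\sum_{y\ne x}\sigma_{xy}\le C .
\end{equation}
Constants may depend on the two distributions and on the bound for $\eps\ln a$. All estimates are uniform in the sites involved. ``Typically'' means with probability $1-o(1)$ as $\eps\to0$.

We identify a vector with entries $0,\pm1$ with its support when convenient, and write $U(v,w)=\sum_{i,k}U_{ik}v_iw_k$. If $w'$ and $w''$ are the restrictions of $s$ to two disjoint sets, then
\begin{equation}\label{id}
H(s-2w')+H(s-2w'')-H(s)-H(s-2w'-2w'')=U(w',w'').
\end{equation}

We use minimizers of $H$ with some spins pinned, as in the study of spin glass excitations by Newman and Stein.$^{11}$ They are almost surely unique, and they do not depend on the asymmetries of the pinned centers. Let $s^\pm$ be the minimizers with $s_x=\pm1$. The droplet of $x$ is $v_x=(s^+-s^-)/2$. We have $H(s^-)-H(s^+)=\omega_x-\theta_x$, where the threshold $\theta_x$ does not depend on $\omega_x$.

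The same holds for any free center $k$ of a pinned problem. Hence the least energy $e_k$ needed to reverse $k$, with the pins kept, satisfies
\begin{equation}\label{rigid}
\Pr(e_k\le h)\le C\eps h,
\end{equation}
even conditionally on all variables other than $\omega_k$. At a pinned site we put $e_k=\infty$. When several pinned problems are in use, $e_k$ denotes the minimum over them.

Every threshold satisfies $\av{\theta_k^2}\le C$. Indeed, $\theta_k$ is odd under reversal of all couplings of $k$, so its average over these couplings vanishes. Changing one $u_{kj}$ moves it by at most $\sigma_{kj}$. The Efron--Stein inequality$^{12}$ bounds its variance by $\sum_j\sigma_{kj}^2\le C$.

Now pin $s_x=\alpha$ and $s_y=\beta$. We call the four minimizers $s^{\alpha\beta}$ the {\em square} $(x,y)$. Its edges, diagonals and effective coupling are
\begin{gather*}
v_x^\beta=\tfrac12(s^{+\beta}-s^{-\beta}),\qquad v_y^\alpha=\tfrac12(s^{\alpha+}-s^{\alpha-}),\qquad w^\beta=\tfrac12(s^{+,\beta}-s^{-,-\beta}),\\
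J=H(s^{+-})+H(s^{-+})-H(s^{++})-H(s^{--}).
\end{gather*}
None of these depends on $\omega_x$ or $\omega_y$. We need three facts.

(i) If $\theta_y^\alpha$ is the threshold of $y$ when $s_x=\alpha$, then $J=\theta_y^--\theta_y^+$. So $y\in v_x$ exactly when $\omega_y$ lies in the interval $I$ between these thresholds, which has length $|J|$. In that case $v_x=w^\beta$ with $\beta=\operatorname{sign}J$. Otherwise $v_x$ is one of $v_x^\pm$.

(ii) For this $\beta$, split $w^\beta=w'+w''$ into disjoint parts with $x\in w'$ and $y\in w''$. Compare the {\em mixed} configurations $s^{+\beta}-2w'$ and $s^{+\beta}-2w''$ with the minimizers that have the same pins. By (\ref{id}), their excess energies add up to $U(w',w'')-|J|$. Hence
\begin{equation}\label{cut}
|J|\le U(w',w''),
\end{equation}
and each excess is at most $U(w',w'')$.

(iii) Both $|\theta_y^\pm|$ are below $\eps^{-1/2}$, except with probability $C\eps$. Given this, $\beta\omega_y>\eps^{-1/2}$ forces $v_x=v_x^\beta$, and the latter inequality has probability bounded away from zero. So for any function $0\le\varphi\le M$,
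\begin{equation}\label{transfer}
\av{\varphi(v_x^\beta)}\le C\av{\varphi(v_x)}+CM\eps .
\end{equation}

To express the density of states, reverse $x$ alone in $s^\pm$, and let $\gamma^\pm\ge0$ be the excess energy of the result over $s^\mp$. When the ground state is $s^\pm$, we have $\Delta_x=|\omega_x-\theta_x|+\gamma^\pm$. The density of $\Delta_x$ is therefore
\begin{equation}\label{dos}
\sum_\pm\big\langle p\big(\theta_x\pm(\Delta-\gamma^\pm)\big)\,1(\gamma^\pm<\Delta)\big\rangle .
\end{equation}
By (\ref{id}), $\gamma^++\gamma^-\le\Gamma$, where $\Gamma=\sum_{k\in v_x\setminus x}|U_{xk}|$.

Theorem 3 now follows. By (i) and (\ref{cut}) with $w'=\{x\}$, almost surely $y\in v_x$ implies $0<|J|\le\Gamma$. Thus
\[
1(v_x\ne\{x\})=\sum_{y\ne x}1(y\in v_x)\,|U_{xy}|/\Gamma .
\]
Integrate term $y$ over $\omega_y$. Since $\Gamma$ is constant on $I$, the result is at most $|U_{xy}|/W$. If $v_x=\{x\}$, then $\gamma^\pm=0$. The argument of $p$ in (\ref{dos}) equals $\pm\Delta-\frac12\sum_kU_{xk}s^\pm_k$, so $p=1/W$ in the stated range of $\Delta$. \hfill$\Box$

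\sect{THE SEPARATION OF SCALES}%
List the distances from $x$ to the points of a set $v\ni x$ as $0=r_1\le r_2\le\dots$, with $r_j=\infty$ for $j>|v|$. Call $n\le|v|$ a {\em gap} if $r_n\le\eps r_{n+1}$. The index $1$ is always a gap. If $n$ and $n+m$ are consecutive gaps, we say that $v$ makes a {\em step} $n\to n+m$ at radius $r_{n+1}$. Put $S_n=\sum_{j>n}r_j^{-3}$.

The main estimate shows that a cluster is rarely bound to a diffuse cloud of centers.

\stmt{Lemma 1.}{For $B\ge1$, the probability that $n$ is a gap of $v_x$ and $S_n>Br_{n+1}^{-3}$ is at most $C_n(B^{-1/2}+\eps)$.}

Let $F(v)$ be the indicator of this property. When $F(v)=1$, split $v=v'+v''$ into its first $n$ points and the rest, and put $Z(v)=U(v',v'')/S_n$. Insert $1=\sum_{y\in v''}\sigma_{xy}/S_n$ and integrate term $y$ over $\omega_y$. By (i) and (\ref{cut}),
\begin{equation}\label{charge}
\av{F(v_x)}\le C\eps\sum_y\sigma_{xy}\sum_{\beta=\pm}\av{F(w^\beta)\,|Z(w^\beta)|}.
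\end{equation}

Fix $y$ and $w=w^\beta$. Write $Z=\sum_bZ_b$ as a sum over all bonds. Here $Z_b=U_{ik}w_iw_k/S_n$ if $b$ joins $i\in w'$ to $k\in w''$, and $Z_b=0$ otherwise. When $F=1$, such a bond has $|U_{ik}|\le2\sigma_{xk}$. Hence $|Z_b|\le2/B$ and $\sum_b|Z_b|\le2n$.

Let $G_b$ be the event that reversing the sign of $U_b$ leaves the square unchanged. This reversal preserves the probability measure and the event $G_b$. On $G_b$ it fixes $F$ and $Z-Z_b$, and it reverses $Z_b$. Thus $\av{F1_{G_b}Z_b(Z-Z_b)}=0$, and
\[
\av{FZ^2}\le\frac{4n}B+2n\Big\langle F\sum_b|Z_b|\,1_{G_b^c}\Big\rangle .
\]

The reversal changes energy differences by at most $|U_{ik}|$. It does not affect the difference between configurations that agree at $i$ and $k$. So $G_b$ can fail only if $e_i\le2\sigma_{xk}$ or $e_k\le2\sigma_{xk}$.

In the first case the gap gives $e_i\le2\eps^3\sigma_{xi}$. By (\ref{sum}) and (\ref{rigid}), the probability that any site $i\neq x$ has this property is at most $C\eps^3$. The bonds of the second kind contribute at most $(2n/B)\,\#\{k:e_k\le2\sigma_{xk}\}$ to the sum, and this count has mean at most $C$. Therefore $\av{FZ^2}\le C_n(1/B+\eps^3)$. The Cauchy--Schwarz inequality in (\ref{charge}) completes the proof. \hfill$\Box$

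\medskip
Call $y$ a {\em $B$-partner at $n$} if $n$ is a gap of $v_x$, the site $y$ is a point of $v_x$ beyond this gap, and $S_n\le B\sigma_{xy}$. Then $|J|\le2nB\sigma_{xy}$ by (\ref{cut}). For any events $E_y$ such that $E_y$ does not depend on $\omega_y$, fact (i) gives
\begin{equation}\label{dom}
\Pr(E_y\text{ holds for some $B$-partner $y$ at $n$})\le CnB\,\eps\sum_y\sigma_{xy}\Pr(E_y).
\end{equation}

\stmt{Lemma 2.}{For $n\ge2$ and $0<R\le R'\le\infty$, the droplet $v_x$ satisfies
\[
\Pr(R\le r_n\le R',\ r_n<\infty)\le C_nh^{1/3},\qquad h=\eps\ln\frac{\min(R',a)}{\eps\min(R,a)} .
\]}

Let $j$ be the last gap below $n$. Then $\eps^nR\le r_{j+1}\le R'$. Outside the event of Lemma 1, point number $j+1$ is a $B$-partner at $j$. By (\ref{sum}) and (\ref{dom}), the probability is at most $C_n(B^{-1/2}+\eps+Bh)$. For $h\le1$ take $B=h^{-2/3}$. For $h>1$ there is nothing to prove. \hfill$\Box$

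\medskip
The {\em core} at scale $d$ of a droplet or edge with root $x$ is its part within $\eps^2d$ of $x$. We call the droplet or edge {\em isolated} at scale $d$ if its remaining points satisfy $\sum_k\sigma_{xk}\le\eps^6d^{-3}$. These points then lie at distance at least $d/\eps^2$. For fixed $M$, uniformly in $d$,
\begin{equation}\label{iso}
\Pr(\text{the core has at most $M$ points, but isolation fails})=o(1).
\end{equation}
Indeed, if the core of $v_x$ has $n$ points, then typically $r_{n+1}\ge d/\eps^3$ by Lemma 2. Lemma 1 with $B=\eps^{-3}$ gives isolation. The statement passes to edges by (\ref{transfer}).

A square is {\em regular} if its four edges are isolated at scale $d=|x-y|$. We always have
\begin{equation}\label{edges}
v_x^+-v_x^-=v_y^+-v_y^-,\qquad w^\beta=v_x^\beta+\beta v_y^- .
\end{equation}
So in a regular square the edges $v_x^\pm$ have a common core $A$, and the edges $v_y^\pm$ have a common core $A'$. We call $(|A|,|A'|)$ its type. Whatever the values of $\omega_x$ and $\omega_y$, the droplets $v_x$ and $v_y$ equal $A$ and $A'$ within $d/2$ of their roots.

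\stmt{Lemma 3.}{(a) In a regular square of type $(n,m)$,
\begin{equation}\label{J}
|J-U(A,A')|\le4n\eps^6\sigma_{xy}.
\end{equation}
If also $y\in v_x$, then $v_x$ makes a step $n\to n+m$ whose new points are those of $A'$.

(b) For fixed $n$ and $B$, typically every $B$-partner at $n$ has a regular square of type $(n,m)$ with $m\le2B$.}

For (a), identity (\ref{id}) and minimality give
\[
0\le H(s^{+\beta}-2A)-H(s^{-\beta})\le U(A,v_x^\beta-A)\le2n\eps^6\sigma_{xy}.
\]
Also $H(s^{+\beta}-2A)-H(s^{+\beta})=\sum_i\omega_iA_i+\frac12U(A,s^{+\beta}-A)$. Subtracting the cases $\beta=\pm$ yields $|J-U(A,v_y^+)|\le2n\eps^6\sigma_{xy}$. Isolation of $v_y^+$ then gives (\ref{J}). By (\ref{edges}), $w^\beta=A+\beta A'$ within $d/2\eps^2$ of $x$, which proves the second claim.

For (b), let $E_y$ be the union of two events. The first is that $e_k\le2nB\sigma_{xy}$ for some $k$ within $2d$ of $x$. The second is that some edge has at most $\max(n,2B)$ core points and is not isolated. By (\ref{rigid}) and (\ref{iso}), $\Pr(E_y)=o(1)$. By (\ref{dom}), typically $E_y$ fails for all partners.

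For such a partner, split $v_x=w'+w''$ at the gap. By (ii), the mixed configurations have excess energy at most $2nB\sigma_{xy}$. They must therefore agree with the corresponding minimizers within $2d$ of $x$. In that ball $v_x^\pm=w'$ and $v_y^\pm=\beta w''$. The cores at $x$ thus have at most $n$ points. The cores at $y$ have at most $2B$ points, since each contributes at least $\sigma_{xy}/2$ to $S_n$. So all four edges are isolated. Finally $A=w'$, because $w'$ lies within $\eps d$ of $x$. \hfill$\Box$

\sect{THE MERGING RATE}%
Fix $n$, $m$ and a range of distances $(R,R']$, and define
\begin{equation}\label{X}
X=\frac1m\sum_{R<|y-x|\le R'}1\big(y\in v_x,\ (x,y)\text{ is regular of type }(n,m)\big).
\end{equation}
By Lemma 3(a), only the $m$ new points of a step $n\to n+m$ can contribute, so $X\le1$.

Conversely, suppose there is such a step. Except with probability $C_nB^{-1/2}+o(1)$, its first point is a $B$-partner. By Lemma 3, its $m$ points then lie at the same distance up to a factor $1+O(\eps^2)$. They are all $2B$-partners, and so all have regular squares of type $(n,m)$. By Lemma 2, the step typically does not straddle $R$ or $R'$. Let $B\to\infty$ after $\eps\to0$. We conclude that {\em $X$ typically equals the indicator of a step $n\to n+m$ at a radius in $(R,R']$.}

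By (i) and (\ref{J}), computing $\av X$ amounts to averaging $|U(A,A')|$. The cores are selected by the couplings, so this needs an argument. Let the {\em pattern} $\Pi$ list the signed cores at scale $d=|x-y|$ of $v_x^+$, of $v_y^+$, and possibly of a fixed number of edges of other squares. We denote the first two by $A$ and $A'$, whether or not the square is regular. Let $\mathcal S$ be the event that all these cores have prescribed sizes, with $|A|=n$ and $|A'|=m$. We claim that
\begin{equation}\label{resample}
\av{|U(A,A')|\,1_{\mathcal S}}=\sigma_{xy}\big[U_0K(nm)\Pr(\mathcal S)+o(1)\big].
\end{equation}

For a possible pattern $\pi$ with these sizes, let $\mathcal R_\pi$ be the event that $\Pi=\pi$ for all values in $[-1,1]$ of the $nm$ variables $u_{ik}$ joining its first two cores. This event is independent of those variables. Their lengths are $d(1+O(\eps^2))$, and their distribution is symmetric. Hence the conditional mean of $|U(A,A')|$ on $\mathcal R_\pi$ is $\sigma_{xy}[U_0K(nm)+o(1)]$.

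Changing these variables moves energy differences by at most $Cnm\,d^{-3}$. So if $\Pi=\pi$ but $\mathcal R_\pi$ fails, some site within $\eps^2d$ of one of the roots has $e_k\le Cnm\,d^{-3}$. This last event does not refer to $\pi$, and has probability $o(1)$ by (\ref{rigid}). Summing over $\pi$ proves (\ref{resample}).

\stmt{Lemma 4.}{$\limsup_{\eps\to0}\sup_x\Pr(|v_x|>M)\le C/M$. Consequently any given square is typically regular.}

Let $\varphi(n)=\min(n,M)$, $R_t=e^{t/2\chi}$ and $g(t)=\sup_x\av{\varphi(N_x(R_t))}$. A step $n\to n+m$ raises $\varphi$ by at most $\varphi(m)$, and only if $n<M$. By Lemmas 1 and 3, such a step with $m>2B$ occurs with probability at most $C_MB^{-1/2}+o(1)$. For the others, (\ref{J})--(\ref{resample}) give
\[
\av X\le C\eps\sum_y\sigma_{xy}\sqrt{n/m}\,\Pr(|A|=n,|A'|=m)+o(1).
\]
For $n<M$ we have $\varphi(m)\sqrt{n/m}\le\frac12[\varphi(n)+\varphi(m)]$. Sum over $n$ and $m$, apply (\ref{transfer}), group the sites $y$ in dyadic shells, and let $B\to\infty$. This gives
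\[
g(t)\le1+C\int_0^tg(\tau)\,d\tau+o(1),
\]
with $C$ independent of $M$. Gronwall's inequality yields $\limsup g(t)\le e^{Ct}$. Hence $\Pr(N_x(a)\ge M)\le C/M+o(1)$. By Lemma 2, typically none of the first $M$ points lies beyond $a$. This proves the first claim. The second follows from (\ref{transfer}) and (\ref{iso}). \hfill$\Box$

\sect{THE DENSITY OF STATES}%
It remains to show that distant droplets become independent. We use a hierarchy of joint distributions, following the method of Kac and Lanford in kinetic theory.$^{13}$

Take a sequence of samples with $\eps\to0$ and $2\chi\ln a\to t_a>0$, and fix $t_1<t_a$. Choose a site $x_0$ at distance at least $\eps a$ from the complement of $\Lambda$. All but a fraction $O(\eps)$ of the sites qualify. Call $(x_1,\dots,x_\nu)$ {\em admissible at} $t\le t_1$ if these sites lie within $2\nu R_{t_1}$ of $x_0$ and are at least $R_t/2$ apart. Write $\mathbf N(R)=(N_{x_j}(R))_{j\le\nu}$.

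We follow $\mathbf N(R)$ from $R_{t_0}$ to $R_t$, where $t_0<t$. By Lemmas 2 and 4 we may ignore steps near the ends, including those beyond $\eps R_t$. Consider a possible partner $y$ of $x=x_i$ at distance $d\le\eps R_t$. Let $E_y$ be the event that, for some $j\ne i$, the square $(x_j,y)$ is not regular, or its edge $v_{x_j}^+$ has a point at a distance in $(\eps^2d,2d]$ from $x_j$. This event does not depend on $\omega_y$. It has probability $o(1)$ by Lemmas 2 and 4 and (\ref{transfer}). By (\ref{dom}), it typically fails for all partners.

When it fails, $N_{x_j}(R)$ is constant for $\eps^2d\le R\le2d$. It equals the size of the core of $v_{x_j}^+$ at scale $d$, whatever the value of $\omega_y$. Thus $\mathbf N$ typically changes by one step at a time. Moreover, we can prescribe the other coordinates during a step by adding these cores to the pattern and inserting $1_{\mathcal S}$ in each term of (\ref{X}).

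Now integrate over $\omega_y$. The thresholds are typically below $\eps^{-1/2}$, so $p=\eps(1+o(1))$ on $I$. The square is typically regular, and the sizes in the pattern are typically $\mathbf N(d)$ and $N_y(d)$. By (\ref{J}) and (\ref{resample}), the probability of a step out of the state $\bn$ that adds $m$ to coordinate $i$ is
\begin{equation}\label{flux}
q(n_i,m)\,\eps U_0\sum_{R_{t_0}<|y-x_i|\le \eps R_t}\sigma_{x_iy}\Pr\big(\mathbf N(d)=\bn,\ N_y(d)=m\big)+o(1),
\end{equation}
where $d=|y-x_i|$ and $q(n,m)=K(nm)/m\le\kappa n$.

The shell lies inside $\Lambda$. We may replace its lattice sum by an integral over $\mathbf r$, with $y$ the site nearest to $x_i+\mathbf r$. By Lemma 2 we may also replace $d$ by $|\mathbf r|=R_\tau$. The measure $\eps U_0|\mathbf r|^{-3}d\mathbf r$ is $d\tau$ times the angular average. For $t_0<\tau<t$ and small $\eps$, the enlarged tuple $(x_1,\dots,x_\nu,y)$ is admissible at $\tau$.

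For a family of functions $Q_\nu(\bn)$, define the gain and loss operators
\begin{align*}
(\mathcal GQ)_\nu(\bn)&=\sum_i\sum_{m<n_i}q(n_i-m,m)\,Q_{\nu+1}(n_1,\dots,n_i-m,\dots,n_\nu,m),\\
(\mathcal LQ)_\nu(\bn)&=\sum_i\sum_{m\ge1}q(n_i,m)\,Q_{\nu+1}(\bn,m).
\end{align*}
By (\ref{smol}), the products $\Theta_\nu(\bn,t)=\prod_jf_{n_j}(t)$ satisfy $\dot\Theta=(\mathcal G-\mathcal L)\Theta$. With suprema over tuples admissible at $t$, put
\begin{align*}
F_\nu(\bn,t)&=\limsup_{\eps\to0}\,\sup\,\Pr(\mathbf N(R_t)=\bn),\\
\delta_\nu(\bn,t)&=\limsup_{\eps\to0}\,\sup\,\big|\Pr(\mathbf N(R_t)=\bn)-\Theta_\nu(\bn,t)\big| .
\end{align*}
Balance the steps into and out of $\bn$ using (\ref{flux}). Lemma 4 allows us to cut off the sum over $m$, and to remove the cutoff after $\eps\to0$. Fatou's lemma gives
\begin{equation}\label{hier}
\delta(t)\le\delta(t_0)+\int_{t_0}^t(\mathcal G+\mathcal L)\delta\,d\tau,\qquad
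F(t)\le F(t_0)+\int_{t_0}^t\mathcal GF\,d\tau .
\end{equation}

By Lemma 2, $\delta(0)=0$. Suppose that $\delta(t_0)=0$. With $|\bn|=\sum n_j$, set
\[
V_w=\sum_\nu2^{-\nu}\sum_{|\bn|=w}(F_\nu+\Theta_\nu)(\bn),\qquad
\mu_k=\sum_\nu2^{-\nu}\sum_\bn|\bn|^k\delta_\nu(\bn).
\]
By (\ref{exp}), $V_w(t_0)\le6e^{-\lambda w}$. The gain operator preserves $|\bn|$, so $V_w(t)\le V_w(t_0)+2\kappa w\int_{t_0}^tV_w$. Therefore $V_w(t)\le6e^{-\lambda w/2}$ for $t-t_0\le\lambda/4\kappa$. Since $\delta\le F+\Theta$, on this interval $\mu_k\le Ck!\,(4/\lambda)^k$.

The first inequality in (\ref{hier}) gives $\mu_k(t)\le4\kappa\int_{t_0}^t\mu_{k+1}$. Iterating $k$ times,
\[
\mu_0(t)\le C\,\big[16\kappa(t-t_0)/\lambda\big]^k .
\]
Thus $\delta(t)=0$ for $t-t_0<\lambda/16\kappa$. Finitely many such intervals cover $[0,t_1]$. In particular,
\begin{equation}\label{limit}
\Pr(N_{x_0}(R_t)=n)\to nc_n(t)\qquad(t<t_a).
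\end{equation}

Now let $2\chi\ln\min(a,R)\to t$. If $t<t_a$, Lemma 2 lets us replace $R_t$ by $R$ in (\ref{limit}). If $t=t_a$, use (\ref{limit}) at $t'<t_a$ and let $t'\uparrow t_a$. Lemma 2 bounds the error by $C_n(t_a-t')^{1/3}$. In the remaining case $t_a=0$, Lemma 2 shows directly that typically $v_x=\{x\}$. This proves (\ref{main1}) when $\eps\ln a$ is bounded.

To obtain (\ref{main2}), put $R=(U_0/\Delta)^{1/3}$. Since $\av{\theta_x^2}\le C$ and $\Delta\le1$, the density (\ref{dos}) equals $\eps[\sum_\pm\Pr(\gamma^\pm<\Delta)+o(1)]$.

If $N_x(R)=1$, then typically $r_2\ge R/\eps$ by Lemma 2. Lemma 1 with $B=1/\eps$ then gives $\gamma^\pm\le S_1\le\eps^2R^{-3}<\Delta$. Suppose instead that $N_x(R)>1$ and $\gamma^\pm<\Delta$. The configuration defining $\gamma^\pm$ differs from $s^\mp$ at some $k$ within $R$ of $x$, so $e_k<\Delta$. By (\ref{rigid}), this has probability at most $C\eps\Delta R^3=O(\eps)$.

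The density of $\Delta_x$ is therefore $P_0[\Pr(N_x(R)=1)+o(1)]$, and (\ref{main2}) follows from (\ref{main1}).

\sect{THICK SAMPLES}%
Suppose now that $\eps\ln a\to\infty$ while $\eps\ln R$ stays bounded. Put $D=e^{T/\eps}$, with $T$ fixed and so large that $R\le D^{1/3}$. We cut off absolute sums at distance $D^{10}$ and estimate the remaining bonds by cancellation.

Fix a site $i$, a pinned minimizer $s$, and a set of sites $k$ at distance at least $D^{10}/2$ from $i$. Let $Y=\sum_kU_{ik}s_k$ and $h^2=\sum_k\sigma_{ik}^2\le CD^{-30}$. We claim that
\begin{equation}\label{far}
\av{|Y|}\le CD^{-15}.
\end{equation}
We may also pin $i$, since $s$ is one of the two resulting minimizers. Let $\psi(Y)$ be $Y/h$ clipped to $[-1,1]$, so that $|Y|\le h+\sum_kU_{ik}s_k\psi(Y)$. Replacing $\psi(Y)$ by $\psi(Y-U_{ik}s_k)$ in term $k$ costs at most $\sigma_{ik}^2/h$. As in Lemma 1, the new term averages to zero on the event that reversing $U_{ik}$ leaves $s$ unchanged. By (\ref{rigid}), the complementary event has probability at most $C\eps\sigma_{ik}$. So $\av{|Y|}\le2h+C\eps h^2$, which proves (\ref{far}).

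For a square $(x,y)$, let $\Phi$ be the sum of these $|Y|$ over its four minimizers and over all $i$ within $D$ of $x$, with $k$ running over $|k-x|>D^{10}$. When $|x-y|\le D$, add the same sum with $|k-y|>D^{10}$. Define $\Phi$ likewise for the pair $s^\pm$. For a square, $\Phi$ does not depend on $\omega_y$. In all cases $\av\Phi\le CD^{-12}$.

Restrict $S_n$, $Z$ and the sum defining isolation to points within $D^{10}$ of the root. The second bound in (\ref{sum}) holds for this range. The preceding proof then changes as follows.
\begin{enumerate}
\item In Lemma 1, add the conditions $r_n\le D$ and $S_n\ge D^{-4}$ to the event. Then $|J|/S_n\le|Z|+D^4\Phi$. The extra term in (\ref{charge}) is $O(D^{-8})$.
\item Use (\ref{dom}) only for $|y-x|\le D$, and Lemma 2 only for $R'\le D$. The added conditions then hold automatically. The extra term in (\ref{dom}) is $C\eps\sum_y\av\Phi=O(D^{-9})$.
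\item Use (\ref{iso}) only for $d\le D^{2/3}$. If $S_n<D^{-4}$, isolation already holds.
\item The bounds on the excess energies, on $J-U(A,A')$ and on $\gamma^\pm$ each gain a term $C\Phi$. Its mean is $o(D^{-4})$, which is negligible beside $\sigma_{xy}$ and $\Delta$. In Lemma 3(b), add $\{\Phi>D^{-4}\}$ to $E_y$ and replace $2nB$ by $2nB+1$.
\item The proof of Lemma 4 controls $N_x(D^{2/3})$ in place of $|v_x|$. This covers every square in the hierarchy when $R_{t_1}=D^{1/2}$.
\end{enumerate}
Hence (\ref{main1}) and (\ref{main2}) hold for these samples as well.

Finally, suppose that $\chi\ln\min(a,R)\to\infty$. The right sides of (\ref{main1}) and (\ref{main2}) tend to zero by Theorem 2. So do the left sides. Indeed, $N_x(R)$ is monotone in $R$ and $\Pr(\gamma^\pm<\Delta)$ is monotone in $\Delta$, so their upper limits are at most $\sum_{m\le n}mc_m(t)$ and $c_1(t)$ for every fixed $t$.

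Every sequence of parameters has a subsequence in one of the three cases treated. The convergence is therefore uniform, and Theorem 1 is proved. \hfill$\Box$

\sect{A SHARPER TEST}%
According to (\ref{main2}), a film has the bulk density of states for $\Delta>U_0/a^3$ and a flat one below this energy. The height of the plateau retains the primary value as long as $\chi\ln a\ll1$, a range that extends far beyond atomic thickness.

Consider two films of one material, with $a_1<a_2\le(U_0/\Delta)^{1/3}$. In the weak coupling limit, with $\chi\ln a_1<\chi\ln a_2$ fixed, Theorems 1 and 2 give
\begin{equation}
2\pi\le\frac1{\ln(a_2/a_1)}\left[\frac1{U_0P_1(\Delta;a_2)}-\frac1{U_0P_1(\Delta;a_1)}\right]\le2\pi C_* .
\end{equation}
The unknown $P_0$ has dropped out. The lower bound is also independent of the distribution of the couplings, and it is approached when $\chi\ln a_2$ is small. A series of thicknesses thus tests the model even if the primary spectrum happens to be flat, in which case the energy dependence in a single monolayer would look like that of the standard model.

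The internal friction of silica films only a few nanometers thick has been found to equal that of the bulk.$^{14}$ If it is proportional to $P_1$, this is hard to reconcile with a large value of $\chi\xi$ in bulk silica. That identification is an additional assumption. Our theorems concern the asymmetry spectrum at zero temperature and do not give the distribution of tunneling amplitudes. Theorem 1 also relies on independent couplings, whereas Theorem 3 applies to any elastic kernel.

\sect{REFERENCES}%
\begin{enumerate}
\item R.O. Pohl, X. Liu and E. Thompson, \underline{Rev. Mod. Phys.}, \underline{74}, 991 (2002).
\item P.W. Anderson, B.I. Halperin and C.M. Varma, \underline{Philos. Mag.}, \underline{25}, 1 (1972); W.A. Phillips, \underline{J. Low Temp. Phys.}, \underline{7}, 351 (1972).
\item C.C. Yu and A.J. Leggett, \underline{Comments Cond. Mat. Phys.}, \underline{14}, 231 (1988); see also D.C. Vural and A.J. Leggett, \underline{J. Non-Cryst. Solids}, \underline{357}, 3528 (2011).
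\item A.L. Burin and Yu. Kagan, \underline{JETP}, \underline{82}, 159 (1996); \underline{Phys. Lett. A}, \underline{215}, 191 (1996).
\item L.S. Levitov, \underline{Phys. Rev. Lett.}, \underline{64}, 547 (1990).
\item S.D. Baranovskii, B.I. Shklovskii and A.L. Efros, \underline{Sov. Phys. JETP}, \underline{51}, 199 (1980).
\item A.L. Burin, \underline{J. Low Temp. Phys.}, \underline{100}, 309 (1995); A.L. Burin, D. Natelson, D.D. Osheroff and Yu. Kagan, in {\em Tunneling Systems in Amorphous and Crystalline Solids}, edited by P. Esquinazi (Springer, Berlin, 1998).
\item D.R. Reichman, P. Neu and R.J. Silbey, \underline{Mol. Cryst. Liq. Cryst.} (1996), arXiv:cond-mat/9609117.
\item M. M\"uller and S. Pankov, \underline{Phys. Rev. B}, \underline{75}, 144201 (2007); M. M\"uller and M. Wyart, \underline{Annu. Rev. Condens. Matter Phys.}, \underline{6}, 177 (2015).
\item For a review, see D.J. Aldous, \underline{Bernoulli}, \underline{5}, 3 (1999).
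\item C.M. Newman and D.L. Stein, \underline{Commun. Math. Phys.}, \underline{224}, 205 (2001).
\item B. Efron and C. Stein, \underline{Ann. Statist.}, \underline{9}, 586 (1981); J.M. Steele, \underline{Ann. Statist.}, \underline{14}, 753 (1986).
\item M. Kac, in {\em Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~3, p.~171 (1956); O.E. Lanford, \underline{Lect. Notes Phys.}, \underline{38}, 1 (1975).
\item B.E. White and R.O. Pohl, \underline{Phys. Rev. Lett.}, \underline{75}, 4437 (1995); \underline{Physica B}, \underline{219--220}, 267 (1996).
\end{enumerate}

\end{document}
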